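\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\vp}{\varphi}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\at}{\mathbin{\tilde\otimes}}
\newcommand{\pw}[1]{^{\tilde\otimes #1}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\aTor}{\widetilde{\operatorname{Tor}}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
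\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\QQ}{\mathfrak{Q}}

\begin{document}

\title{Geometric Auslander criterion over a singular base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{flat, fibred power, vertical component, isosingular locus,
analytic tensor product}

\begin{abstract}
We extend the geometric Auslander criterion for flatness from smooth to
arbitrary reduced targets. Let $\vp:X\to Y$ be a morphism of complex-analytic
spaces, where $Y$ is reduced and of embedding dimension $e$. We prove that, if
the $e$-fold fibred power of $\vp$ has no vertical component, then $\vp$ is
flat along every isosingular locus of $Y$. Thus a single stratification,
intrinsic to $Y$, flattens all such morphisms, and flatness of $\vp$ need only
be checked over general points of the strata. The last condition cannot be
omitted. For smooth $Y$, we recover the theorem of Adamus, Bierstone and Milman
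by an argument that does not use rigidity of Tor. We also answer their question
on zero-divisors in analytic tensor powers when $\dim Y\le3$, and for morphisms
with pure-dimensional source when $\dim Y\le5$.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Adamus, Bierstone and Milman \cite{ABM} showed that a morphism to a complex
manifold of dimension $n$ is nonflat exactly when its $n$-fold fibred power has
a \emph{vertical component}, that is, an isolated or embedded local component
with nowhere-dense image. The parameter spaces that occur in geometry are
often singular, and the homological facts behind this theorem are then no longer
available. This article asks what the fibred powers detect over such a space.
For morphisms, our main result (Theorem~\ref{thm:main} and
Corollary~\ref{cor:main}) reads as follows.

\begin{theorem}\label{thm:sp}
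Let $\vp:X\to Y$ be a morphism of complex-analytic spaces, with $Y$ reduced.
Let $\xi\in X$ and $\eta=\vp(\xi)$, let $e\ge1$ be the embedding dimension of
the germ $Y_\eta$, and let
\[
\Sigma=\{y\in Y:\ Y_y\cong Y_\eta\}.
\]
\begin{enumerate}
\item If the fibred power $\vp^{\{e\}}:X^{\{e\}}\to Y$ has no vertical
component at the diagonal point $\xi^{\{e\}}$, then
$X\times_Y\Sigma\to\Sigma$ is flat at $\xi$.
\item $\vp$ is flat at $\xi$ if and only if $\vp^{\{e\}}$ has no vertical
component at $\xi^{\{e\}}$ and, near $\xi$, $\vp$ is flat at the points
lying over some dense subset of $\Sigma$.
\end{enumerate}
\end{theorem}

The set $\Sigma$ is a manifold near $\eta$. If $Y$ is smooth, then $\Sigma=Y$
and $e=n$, so that (1) is the nontrivial direction of
\cite[Thm.\,1.1]{ABM}.

The subject begins with the theorem of Auslander \cite{Au} and Lichtenbaum
\cite{L}: a finite module over a regular local ring of dimension $n>0$ is free
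as soon as its $n$-th tensor power is torsion-free. Vertical components were
introduced by Kwieci\'nski \cite{K}, who tested flatness using all fibred powers
at once. The exponent $n$ was obtained for equidimensional sources by Galligo
and Kwieci\'nski \cite{GK}, for all analytic morphisms in \cite{ABM}, and for
algebraic morphisms over any field by Avramov and Iyengar \cite{AI}. These three
results need a smooth base. For singular $Y$, Adamus and Seyedinejad
\cite{AS1,AS2} gave criteria in which the morphism is first pulled back to a
desingularization or to a blowing-up. Celikbas, Iyengar, Piepmeyer and Wiegand
\cite{CIPW} found torsion in the tensor powers of finite modules over singular
rings, with an exponent that depends on the module. In
Theorem~\ref{thm:sp} the fibred power is taken over $Y$ itself, and the
exponent depends only on $Y$.

Our method also gives a relative algebraic criterion, valid in any
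characteristic. When $R_0$ is a field, it is due to Avramov and Iyengar.

\begin{theorem}\label{thm:alg}
Let $R_0$ be a reduced Noetherian ring, and let $R$ be a smooth $R_0$-algebra
whose local rings have embedding dimension at most $d$, where $d\ge1$. Let $F$
be a finite module over an $R$-algebra $A$ essentially of finite type. If
$F^{\otimes_R^d}$ is $R$-torsion-free, then $F\otimes_{R_0}\kappa(\pp_0)$ is
flat over $R\otimes_{R_0}\kappa(\pp_0)$, for every prime $\pp_0$ of $R_0$.
Consequently, $F$ is $R$-flat if and only if it is $R_0$-flat and
$F^{\otimes_R^d}$ is $R$-torsion-free.
\end{theorem}

The first assertion does not assume that $F$ is flat over $R_0$.

\subsection{Vertical elements and isosingular loci}
Except in connection with Theorem~\ref{thm:alg}, $(R,\mm)$ denotes the local
ring of a reduced analytic germ $Y_\eta$ of dimension $n\ge1$ and embedding
dimension $e$. As in \cite{GK,ABM}, an $R$-module $F$ is \emph{almost finitely
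generated} if it is finite over some ring $A=R\{x\}$ of convergent series,
$x=(x_1,\dots,x_m)$. It is then the stalk at $(\eta,0)$ of a coherent sheaf
$\FF$ on an open subset of $Y\times\C^m$. We write $F\pw d$ for its $d$-th
analytic tensor power over $R$.

\begin{definition}
A nonzero element of $F$ is \emph{vertical} if a small representative of its
support has nowhere-dense image in $Y$.
\end{definition}

The set $\Sigma$ of Theorem~\ref{thm:sp} is the \emph{isosingular locus} of $Y$
through $\eta$. By a theorem of Ephraim \cite{E}, $\Sigma_\eta$ is smooth, say
of dimension $r$, and there is an isomorphism of germs
$Y\cong Y_0\times\C^r$ taking $\Sigma$ to $\{0\}\times\C^r$. We therefore fix a
decomposition
\[
R=R_0\{z\},\qquad z=(z_1,\dots,z_r),
\]
and we let $\mm_0$ be the maximal ideal of $R_0$. The proofs apply to any such
decomposition, with $\Sigma=\{0\}\times\C^r$.

\subsection{Main results}

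\begin{theorem}\label{thm:main}
Let $F$ be an almost finitely generated $R$-module. If $F\pw d$ has no vertical
elements, for some $d\ge e$, then $F/\mm_0F$ is flat over $\C\{z\}$.
\end{theorem}

\begin{corollary}\label{cor:main}
For any $d\ge e$, the following conditions are equivalent.
\begin{enumerate}
\item $F$ is $R$-flat.
\item $F\pw d$ has no vertical elements, and $F$ is $R_0$-flat.
\item $F\pw d$ has no vertical elements, and some representative $\FF$ is
$Y$-flat at all points lying over a dense subset of $\Sigma$.
\end{enumerate}
\end{corollary}

Theorem~\ref{thm:sp} is the case $F=\OO_{X,\xi}$. For example, let $Y$ be a
toric or a generic determinantal variety, and let $d$ bound its embedding
dimensions. A coherent sheaf on $Y$ with torsion-free $d$-th tensor power is then
locally free along every orbit, although it need not be equivariant. So its local
freeness on $Y$ can be read off at one point of each orbit.

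The second half of condition (3) is needed, already for $e=3$
(Example~\ref{ex:points}). It can be dropped when $\Sigma$ has codimension one
in an irreducible germ, at the cost of a larger exponent.

\begin{corollary}\label{cor:curve}
Suppose that $Y_0$ is an irreducible curve germ of multiplicity $\mu$, and let
$d\ge\max(e,\mu)$. Then $F$ is $R$-flat if and only if $F\pw d$ has no vertical
elements.
\end{corollary}

A torsion element is vertical, but a vertical element need not be torsion,
because a nowhere-dense image need not lie in a proper analytic subset. For
smooth $Y$, \cite[Question\,1.11]{ABM} asks whether torsion-freeness of
$F\pw n$ already implies flatness. Adamus \cite{A} proved this for morphisms
with reduced pure-dimensional source, under various additional hypotheses. We
show that vertical elements need to be excluded only in powers of order less
than $n/2$.

\begin{theorem}\label{thm:zd}
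Let $R$ be regular, and suppose that $F\pw n$ is $R$-torsion-free. Then $F$ is
$R$-flat in each of the following cases.
\begin{enumerate}
\item There is an integer $a\ge0$, with $2a+3\ge n$, such that $F\pw j$ has no
vertical elements for $1\le j\le a$.
\item $F$ has flat dimension at most one over $R$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:zd}
Let $R$ be regular. If $n\le3$, then $F$ is $R$-flat if and only if $F\pw n$ is
$R$-torsion-free. The same holds for $n\le5$ if $F=\OO_{X,\xi}$, where $X_\xi$
is pure-dimensional and has no embedded components.
\end{corollary}

The proof of Theorem~\ref{thm:main} has three steps. First, the hypothesis
passes from $F$ to all iterated extensions of $F$ by itself. Secondly, a product
of $d$ Koszul cycles shows that every short exact sequence of such extensions
stays exact modulo $\mm$ (Section~\ref{sec:ext}). Finally, infinitesimal
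translation of $F$ along $\Sigma$ produces extensions for which this exactness
is the local criterion for flatness (Section~\ref{sec:proof}). The Koszul
product refines the alternating tensors used to construct torsion in \cite{K}
and \cite{CIPW}. Corollary~\ref{cor:curve} and Theorem~\ref{thm:zd} also need a
reduction of the fibre dimension (Section~\ref{sec:dev}), whose idea comes from
\cite{RG} and \cite{ABM2}.

Two problems are not settled here. One is \cite[Question\,1.11]{ABM} for general
$F$ and $n\ge4$. The other is whether, over an arbitrary local domain, a tensor
power of bounded order detects freeness with no further condition. The latter
was conjectured by Vasconcelos (see \cite[Conj.\,2.1]{AM}) and asked in
\cite{CIPW}.

\section{Vertical elements in analytic tensor products}\label{sec:vert}

Let $M$ and $N$ be finite modules over $A=R\{x\}$ and $B=R\{x'\}$,
respectively. The ring $T=R\{x,x'\}$ is flat over $A$ and over $B$, and
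\[
M\at N=(M\otimes_AT)\otimes_T(N\otimes_BT),\qquad
\aTor_i(M,N)=\Tor_i^T(M\otimes_AT,\,N\otimes_BT).
\]
Neither $M\at N$ nor the notion of vertical element changes when $M$ is
regarded as a module over a smaller ring $R\{x_1,\dots,x_k\}$ over which it is
still finite (see \cite[Rem.\,1.8 and \S2]{ABM}).

We use two classical facts. Flatness is preserved by analytic base change
\cite[Prop.\,6.8]{H}. The nonflat locus of a coherent sheaf is analytic and,
since $Y$ is reduced, its compact subsets have nowhere-dense images in $Y$
\cite[\S IV]{Fr}. The next lemma is standard when $R$ is regular \cite{GK,ABM}.

\begin{lemma}\label{lem:vert}
\begin{enumerate}
\item The class of finite $A$-modules without vertical elements is closed under
submodules and extensions. Such a module has no nonzero element killed by $\mm$.
\item The following are equivalent:
\textup{(a)} $M$ has no vertical elements;
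\textup{(b)} for every nonzero submodule of $M$, the image in $Y$ of each
representative of its support has an interior point;
\textup{(c)} at all points $(y,x)$ near $(\eta,0)$, the sheaf defined by $M$
has $\OO_{Y,y}$-torsion-free stalk.
\item If $M$ is $R$-flat, then no power $M\pw d$ has vertical elements.
\item Every nonzero element of $\aTor_1(M,N)$ is vertical.
\end{enumerate}
\end{lemma}

\begin{proof}
A homomorphic image of a vertical element is vertical or zero, and $\{\eta\}$ is
nowhere-dense in $Y$. This gives (1).

For (2), let $W$ be an irreducible representative of an associated component of
$M$, and let $Y_1$ be an irreducible component of $Y$ containing its image. If
the generic rank of $W\to Y_1$ equals $\dim Y_1$, then every nonempty open subset
of $W$ has an image with interior points. Otherwise, compact subsets of $W$ have
nowhere-dense images. Hence (a) and (b) both say that the first alternative holds
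for every $W$. The associated components of the nearby stalks are the local
irreducible components of the sets $W$ \cite{S}. So (c) holds if the first
alternative always does. If the second holds for some $W$, take a smooth point of
$W$ where the rank is locally constant. The germ of $W$ there is mapped to a
nowhere-dense analytic germ, on which some non-zero-divisor of $\OO_{Y,y}$
vanishes. Thus (c) fails.

If $M$ is flat, then $M\pw d$ is flat, and so are its nearby stalks. Hence (3)
follows from (2).

For (4), if $M$ is $R$-flat, then $M\otimes_AT$ is $B$-flat, and
$\aTor_1(M,N)=\Tor_1^B(M\otimes_AT,N)=0$. Applying this at nearby points, we see
that the support of $\aTor_1(M,N)$ always lies over the nonflat locus of $M$.
\end{proof}

\section{Extensions and Koszul cycles}\label{sec:ext}

Let $F$ be a finite module over $A=R\{x\}$. Let $\EE(F)$ be the class of
$A$-modules having a finite filtration whose successive quotients are isomorphic
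to $F$.

\begin{lemma}\label{lem:closure}
Suppose that $F\pw d$ has no vertical elements. Then:
\begin{enumerate}
\item $M_1\at\cdots\at M_d$ has no vertical elements, for all
$M_1,\dots,M_d\in\EE(F)$;
\item a short exact sequence with terms in $\EE(F)$ stays exact after analytic
tensor product with any $d-1$ modules of $\EE(F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
An exact sequence $0\to M'\to M\to M''\to0$ induces an exact sequence
\[
\aTor_1(M'',N)\to M'\at N\to M\at N\to M''\at N\to0.
\]
If $M'\at N$ has no vertical elements, then the first arrow is zero, by
Lemma~\ref{lem:vert}(4). If $M''\at N$ has none either, then $M\at N$ has none,
by Lemma~\ref{lem:vert}(1). This proves (1), by induction on the sum of the
lengths of the filtrations. Then (2) follows from the same sequence.
\end{proof}

The following proposition is the heart of the argument.

\begin{proposition}\label{prop:exact}
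Suppose that $F\pw d$ has no vertical elements, where $d\ge e$. Let
$0\to M'\xrightarrow{\iota}M\to M''\to0$ be an exact sequence with terms in
$\EE(F)$. Then $M'/\mm M'\to M/\mm M$ is injective.
\end{proposition}

\begin{proof}
Let $D$ be the complex $M'\to M$, placed in degrees $1$ and $0$, and let
$C=D\pw d$. Then $C$ lives in degrees $0,\dots,d$, and $C_d=(M')\pw d$. By
Lemma~\ref{lem:closure}(2), replacing the factors $D$ by $M''$ one at a time
gives a sequence of quasi-isomorphisms. Hence $C$ is a resolution of
$(M'')\pw d$.

Choose generators $y_1,\dots,y_d$ of $\mm$. Let $K$ be their Koszul complex
over $R$, with exterior generators $\theta_i$, $\partial\theta_i=y_i$. Since $K$
is a bounded complex of free modules,
\begin{equation}\label{eq:top}
H_d(K\otimes_RC)\cong H_d\bigl(K\otimes_R(M'')\pw d\bigr)
=\{w\in(M'')\pw d:\ \mm w=0\}=0,
\end{equation}
by Lemmas~\ref{lem:closure}(1) and~\ref{lem:vert}(1).

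Suppose that $v\in M'$ and $\iota(v)=\sum y_iw_i$, with $w_i\in M$. Then
\[
\zeta=1\otimes v-\sum_i\theta_i\otimes w_i
\]
is a cycle of degree one in $K\otimes_RD$. Multiplication in $K$ and the
canonical map $D^{\otimes_R^d}\to C$ define a morphism of complexes
\[
(K\otimes_RD)^{\otimes_R^d}\to K\otimes_RC.
\]
Let $\omega$ be the image of $\zeta^{\otimes d}$. It is a cycle of degree $d$,
and its component in $K_0\otimes C_d$ is $v\pw d$. By \eqref{eq:top}, $\omega$
is a boundary. Since $C_{d+1}=0$, the component of a boundary in
$K_0\otimes C_d$ comes from $K_1\otimes C_d$ alone. Therefore
\begin{equation}\label{eq:inm}
v\pw d\in\mm\,(M')\pw d.
\end{equation}

If $v\notin\mm M'$, then, by Krull's intersection theorem, $v$ has nonzero image
$\bar v$ in some quotient $A$-module $L$ of $M'/\mm M'$ of finite length. But
$L\pw d=L^{\otimes_\C^d}$ is killed by $\mm$, and $\bar v^{\otimes d}\ne0$. This
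contradicts \eqref{eq:inm}.
\end{proof}

\begin{remark}\label{rem:alg}
Both proofs apply to any module $F$ over a reduced Noetherian local ring $R$ of
positive dimension. One uses $R$-modules, ordinary tensor products and torsion
elements in place of finite $A$-modules, analytic tensor products and vertical
elements. Indeed, $\Tor_1^R$ is always a torsion module, because the total ring
of fractions is a product of fields. In the last paragraph, one takes
$L=M'/\mm M'$ and its tensor power over the residue field. No finiteness
assumption on $F$ is needed.
\end{remark}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Here $F$ is finite over $A=R_0\{z,x\}$. Put $\bar F=F/\mm_0F$. Let $L$ be a
$\C\{z\}$-module of finite length. We let $P(L)$ be the vector space
$F\otimes_\C L$, with $A$ acting by
\[
a\cdot(f\otimes l)=\sum_{\alpha\in\mathbb N^r}
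\frac{(-1)^{|\alpha|}}{\alpha!}\,
\frac{\partial^{|\alpha|}a}{\partial z^\alpha}\,f\otimes z^\alpha l.
\]
The sum is finite, and Leibniz's rule shows that it defines a module structure.
The functor $P$ is exact, and $P(\C)=F$. A composition series of $L$ therefore
shows that $P(L)\in\EE(F)$.

An element $a\in\mm_0$ acts on $P(L)$ as $a\otimes1$, while $z_i$ acts as
$z_i\otimes1-1\otimes z_i$. Since these elements generate $\mm$, we have,
functorially in $L$,
\[
P(L)/\mm P(L)=\bar F\otimes_{\C[z]}L=\bar F\otimes_{\C\{z\}}L.
\]
By Proposition~\ref{prop:exact}, the functor $\bar F\otimes_{\C\{z\}}-$ is exact
on modules of finite length. Thus $\bar F/(z)^k\bar F$ is flat over
$\C\{z\}/(z)^k$, for all $k$. Since $\bar F$ is finite over $\C\{z,x\}$, the
local criterion for flatness \cite[Thm.\,22.3]{M} shows that $\bar F$ is flat
over $\C\{z\}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
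(1) implies (3), by Lemma~\ref{lem:vert}(3) and the openness of flatness.
(2) implies (1), by Theorem~\ref{thm:main} and the fibrewise criterion for
flatness \cite[11.3.10]{EGA}.

Assume (3). If $r=0$, then (2) is clear. Let $r\ge1$, and suppose that $F$ is not
$R_0$-flat. By the local criterion, one of the maps
\[
(\mm_0^i/\mm_0^{i+1})\otimes_\C\bar F\to\mm_0^iF/\mm_0^{i+1}F
\]
has a nonzero kernel $N$. At the points of the support of $N$, the sheaf $\FF$ is
not flat over $Y_0$, hence not flat over $Y$. On the other hand, $N$ is a
submodule of a direct sum of copies of $\bar F$, which is flat over $\Sigma$ by
Theorem~\ref{thm:main}. By Lemma~\ref{lem:vert}(2),(3) over the base $\Sigma$,
the image of the support of $N$ contains a nonempty open subset of $\Sigma$. This
contradicts (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Let $\pp$ be a prime of $R$ over $\pp_0$, with residue field $\kappa$. We prove
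flatness of the fibre at the primes of $A$ over $\pp$. The ring $R$ is reduced,
so $F_\pp$ has torsion-free $d$-th tensor power over $R_\pp$. We can assume that
$\dim R_\pp>0$, since otherwise $R_\pp$ is a field.

Let $\Delta$ be the kernel of the multiplication $R\otimes_{R_0}R\to R$, and let
$P_i=(R\otimes_{R_0}R)/\Delta^i$. By smoothness, $\Delta^i/\Delta^{i+1}$ is a
finite projective $R$-module, and $P_i$ is projective for both of its
$R$-structures. So the sequences
\[
0\to(\Delta^i/\Delta^{i+1})\otimes_RF\to P_{i+1}\otimes_RF\to P_i\otimes_RF\to0
\]
are exact. Regard their terms as $R$-modules through the left factor. After
localization at $\pp$, they belong to $\EE(F_\pp)$. By Remark~\ref{rem:alg}, the
sequences stay exact after applying $\kappa\otimes_R-$.

Write $R',A',F'$ for the results of applying $\kappa\otimes_{R_0}-$ to $R,A,F$,
and let $\nn$ be the kernel of $R'\to\kappa$. We have shown that
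\[
(\nn^i/\nn^{i+1})\otimes_\kappa F'/\nn F'\to F'/\nn^{i+1}F'
\]
is injective, for all $i$. The ring $A'$ is Noetherian, so the local criterion
shows that $F'$ is $R'$-flat at every prime of $A'$ over $\nn$. Since
$A'/\nn A'=\kappa\otimes_RA$, each prime of $A$ over $\pp$ lies below such a
prime. Flatness descends along the field extension
$\kappa(\pp_0)\subset\kappa$, and the first assertion follows. The second follows
from the fibrewise criterion.
\end{proof}

\section{Reduction of the fibre dimension}\label{sec:dev}

Let $F$ be finite over $A=R\{x_1,\dots,x_m\}$. For any prime $\qq$ of $R$, the
ring $A/\qq A$ embeds in $(R/\qq)[[x]]$. Hence $\qq A$ is prime, and it consists
of the series whose coefficients all lie in $\qq$.

\begin{lemma}\label{lem:dev}
Suppose that $F_{\mm A}$ is free over $A_{\mm A}$, but that $F$ is not $A$-free.
Then $m\ge1$ and, after a linear change of $x$, there is an exact sequence
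\[
0\to A^k\to F\to F'\to0
\]
such that $F'$ is finite over $R\{x_1,\dots,x_{m-1}\}$ and, for every $j\ge1$:
\begin{enumerate}
\item $(F')\pw j$ is a direct summand of $F\pw j$ as an $R$-module;
\item if $F\pw j$ has no vertical elements, then neither has $(F')\pw j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearing denominators, we find $\alpha:A^k\to F$, $\beta:F\to A^k$ and
$g\in A\setminus\mm A$ such that $\alpha\beta$ and $\beta\alpha$ are
multiplication by $g$. Since $F$ is not free, $g$ is not a unit, so $m\ge1$. We
can assume that $g$ is regular in $x_m$. The cokernel $F'$ of $\alpha$ is killed
by $g$, hence is finite over $R\{x_1,\dots,x_{m-1}\}$.

Let $N$ be finite over $B=R\{x'\}$. Taking the quotient in Weierstrass division
by $g$ gives a $B$-linear left inverse of multiplication by $g$ on $B\{x\}$, and
therefore on $A\at N=B\{x\}\otimes_BN$. Composing it with $\beta\at1$, we get a
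$B$-linear left inverse of $\alpha\at1$. Thus
\[
0\to A^k\at N\to F\at N\to F'\at N\to0
\]
is exact and splits over $R$. Replacing the factors $F$ by $F'$ one at a time, we
obtain (1).

For $y$ near $\eta$, the function $g(y,\cdot)$ is not identically zero on a fixed
polydisc, so its germ at every point is nonzero. The same argument then applies
to all nearby stalks, and (2) follows from Lemma~\ref{lem:vert}(2).
\end{proof}

In the lemma, flatness of $F'$ implies that of $F$. The hypotheses of
Corollary~\ref{cor:curve} and of Theorem~\ref{thm:zd} pass from $F$ to $F'$. By
induction on $m$, it is therefore enough, in both cases, to prove that
$F_{\mm A}$ is free.

\begin{proof}[Proof of Corollary~\ref{cor:curve}]
One direction is Lemma~\ref{lem:vert}(3). For the other, suppose that $F\pw d$
has no vertical elements and that $F_{\mm A}$ is not free. Let $q$ be the minimal
number of generators of $F_{\mm A}$. Since $A$ is a domain, $F$ has rank less
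than $q$. By Theorem~\ref{thm:main}, $\Tor_1^{\C\{z\}}(\bar F,\C)=0$. Hence
$\bar F_{\mm A}$ is free of rank $q$ over $(A/\mm_0A)_{\mm A}$, and
$F_{\mm_0A}$ also needs exactly $q$ generators.

Choose $u\in\mm_0$ such that $R_0$ is free of rank $\mu$ over $\C\{u\}$. Then
$B=A\pw d$ is free of rank $\mu$ over $B_1=\C\{u,z,x^1,\dots,x^d\}$, where the
$x^i$ are copies of $x$. Let $V$ be the discrete valuation ring $(B_1)_{(u)}$,
with fraction field $K$. The ring $S=B\otimes_{B_1}V$ equals $B_{\mm_0B}$ and has
the same residue field as $V$. Let $M_i$ be the extension of $F$ to $S$ along the
$i$-th factor. The $q$ generators of the $M_i$ define a $V$-linear map
\[
\lambda:(V^q)^{\otimes d}\to N:=M_1\otimes_S\cdots\otimes_SM_d,
\]
which induces an isomorphism $(V^q/uV^q)^{\otimes d}\cong N/\mm_0N$.

Over an algebraic closure $\bar K$, we have $S\otimes_V\bar K\cong\bar K^\mu$.
Accordingly,
\[
M_i\otimes_V\bar K=\bigoplus_{\sigma=1}^\mu M_{i,\sigma},\qquad
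N\otimes_V\bar K=\bigoplus_{\sigma=1}^\mu\ \bigotimes_{i=1}^dM_{i,\sigma},
\]
where $\dim M_{i,\sigma}<q$. For $i\le\mu$, choose $v_i\ne0$ in the kernel of
$\bar K^q\to M_{i,i}$. For $i>\mu$, choose any $v_i\neq0$. Then
$\lambda\otimes\bar K$ kills $v_1\otimes\cdots\otimes v_d$. So
$\lambda\otimes K$ is not injective, and its kernel contains an element
$w\in(V^q)^{\otimes d}$ not divisible by $u$. The element $\lambda(w)$ is nonzero
and is killed by a power of $u$. This is impossible, since $N$ is a localization
of $F\pw d$.
\end{proof}

\section{Zero-divisors over a smooth base}\label{sec:zd}

In this section $R$ is regular. We need the following known facts.

\begin{lemma}\label{lem:rigid}
Let $M,N$ be finite modules over a regular local ring $S$ containing a field.
Every minimal prime of the support of $\Tor_1^S(M,N)$ is associated to
$M\otimes_SN$. If $\Tor_1^S(M,N)=0$, then all the higher Tor modules vanish, and
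$\pd(M\otimes_SN)=\pd M+\pd N$ when $M,N\ne0$.
\end{lemma}

\begin{proof}
The second assertion is due to Auslander \cite{Au}. For the first, localize at
the prime and complete. By reduction to the diagonal, the Tor modules become the
Koszul homology modules $H_i$ of a finite module. By a theorem of Huneke and
Wiegand (see \cite[\S2]{AI}), $H_0$ has depth zero whenever $H_1$ is nonzero and
of finite length.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zd}]
By Section~\ref{sec:dev}, we can suppose that $F_{\mm A}$ is not free, and seek a
contradiction. Let $\qq$ be minimal among the primes of $R$ such that $F_{\qq A}$
is not free; then $\qq\ne0$. Put $B=A\pw n=R\{x^1,\dots,x^n\}$ and
$S=B_{\qq B}$. The ring $S$ is regular, of dimension $\hgt\qq\le n$. Let $M_i$ be
the extension of $F$ to $S$ along the $i$-th factor. No $M_i$ is free. The module
$M_1\otimes_S\cdots\otimes_SM_n$ is a localization of $F\pw n$, so it has
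positive depth.

\subsection*{Claim}
\emph{Let $\QQ\subsetneq\qq B$ be prime, and let $p_i=\pd(M_i)_\QQ$, with
$p_i=0$ for the zero module. Then $\sum p_i\le\hgt\QQ$.}
\smallskip

We first deduce the theorem from the claim. At each such $\QQ$, the tensor
product of minimal free resolutions of $(M_1)_\QQ,\dots,(M_j)_\QQ$ has length at
most $\hgt\QQ$. By the acyclicity lemma \cite{PS} and induction on $\hgt\QQ$, it
is acyclic. Writing $N_j=M_1\otimes_S\cdots\otimes_SM_j$, we conclude that
$\Tor_1^S(N_j,M_{j+1})$ has finite length. If $N_{j+1}$ has positive depth, then
Lemma~\ref{lem:rigid} gives $\pd N_{j+1}=\pd N_j+\pd M_{j+1}$, so $N_j$ has
positive depth too. Descending from $j=n-1$, we get the contradiction
\[
n\le\sum\pd M_i=\pd N_n<\dim S\le n.
\]

Suppose now that the claim fails at $\QQ$. For $p\ge1$, let
$Z^p\subset Y\times\C^m$ be the analytic set where $\FF$ has projective dimension
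at least $p$. It is the union of the supports of the sheaves
$\mathcal Ext^k(\FF,\OO)$, $k\ge p$. Let $Z^0$ be the whole space. The zero set
of $\QQ$ lies in an irreducible component $W$ of the germ
\[
Z=Z^{p_1}\times_Y\cdots\times_YZ^{p_n}.
\]
Since $\codim W\le\hgt\QQ$, we have
\begin{equation}\label{eq:W}
\codim W<\sum p_i\qquad\text{and}\qquad\codim W<n.
\end{equation}
The functions in $R$ that vanish on $W$ form a prime $\qq'\subsetneq\qq$. By
minimality, $F_{\qq'A}$ is free, so some $g\in A\setminus\qq'A$ vanishes on
$Z^1$. One of the coefficients $g_\alpha\in R$ of $g$ does not vanish identically
on $W$.

For $I\subset\{1,\dots,n\}$, let $\pi_I$ be the projection
$(y,x^1,\dots,x^n)\mapsto(y,(x^i)_{i\in I})$. Choose a general point
$\zeta=(y,x^1,\dots,x^n)$ of a small representative of $W$. Then
$g_\alpha(y)\ne0$ and, near $\zeta$, the set $Z=W$ is a manifold on which every
$\pi_I$ has constant rank. Let $n-c$ be the rank of $W\to Y$. Let $\gamma_i$ be
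the codimension in $\C^m$, at $x^i$, of the fibre of $Z^{p_i}$ over $y$. Since
$g(y,\cdot)\not\equiv0$,
\begin{equation}\label{eq:gamma}
\gamma_i\ge1\quad\text{whenever}\quad p_i\ge1.
\end{equation}
The fibre of $\pi_I|_W$ at $\zeta$ is the product of the fibres of the $Z^{p_i}$,
$i\notin I$. Hence the smooth germ $W_I=\pi_I(W_\zeta)$ satisfies
\begin{equation}\label{eq:codim}
\codim W_I=c+\sum_{i\in I}\gamma_i.
\end{equation}
Put $\delta_i=p_i-\gamma_i$, $J=\{i:\delta_i\ge1\}$ and $b=|J|$. By
\eqref{eq:W}--\eqref{eq:codim},
\begin{equation}\label{eq:J}
\sum_{i\in J}\delta_i\ge c+1\qquad\text{and}\qquad b+c<n.
\end{equation}

In case (2) of the theorem, $\Tor_2^R(F,R/\qq)=0$, so $\pd F_{\qq A}\le1$. Then
all $p_i\le1$, and $J$ is empty by \eqref{eq:gamma}. This contradicts
\eqref{eq:J}.

Consider case (1). Let $i\in J$. Localized at the prime of $W_{\{i\}}$, the stalk
of $\FF$ has projective dimension at least $p_i$. So $p_i\le c+\gamma_i$, that
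is, $\delta_i\le c$. With \eqref{eq:J}, this gives $c\ge1$ and $b\ge2$, hence
$n>3$. This settles the case $a=0$.

Let $a\ge1$. For $2\le j\le a$, Lemmas~\ref{lem:vert}(4) and~\ref{lem:rigid} give
$\aTor_1(F,F\pw{(j-1)})=0$. By coherence, the same holds at nearby points, so
projective dimensions add in products of at most $a$ factors. Let $I\subset J$,
$1\le|I|\le a$. Localized at the prime of $W_I$, the stalk of the sheaf defined
by $F\pw{|I|}$ then has projective dimension at least $\sum_Ip_i$. Since
$c\ge1$, this prime contains a nonzero element of $\OO_{Y,y}$. By
Lemma~\ref{lem:vert}(2), it is not an associated prime. The Auslander--Buchsbaum
formula and \eqref{eq:codim} now give
\begin{equation}\label{eq:I}
\sum_{i\in I}\delta_i\le c-1.
\end{equation}
Comparing with \eqref{eq:J}, we see that $b\ge a+1$. Taking $|I|=a$, we get
$c\ge a+1$. If $b=c=a+1$, then \eqref{eq:I} forces $\delta_i=1$ for all $i\in J$,
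contrary to \eqref{eq:J}. Therefore $b+c\ge2a+3\ge n$, which again contradicts
\eqref{eq:J}. The claim is proved.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:zd}]
Flatness implies torsion-freeness of the powers. Conversely, for $n\le3$, apply
Theorem~\ref{thm:zd} with $a=0$. For $F=\OO_{X,\xi}$, we check that it applies
with $a=1$. By \cite[Prop.\,4.2]{ABM}, $F\pw n$ has torsion unless the maximal
fibre dimension of $\vp$ is the generic one on each component of $X_\xi$ of
maximal dimension. So the fibre dimension is constant on every component, and the
image of each is an analytic germ, by Remmert's rank theorem. A vertical component
would therefore give torsion in $F$. But $F$ is a direct summand of $F\pw n$, by
restriction to the diagonal.
\end{proof}

\section{Examples}\label{sec:ex}

The first two examples are finite modules, for which vertical elements and
nonzero torsion elements are the same. They yield finite morphisms with the same
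properties, because the tensor powers of the algebra $R\oplus M$, $M^2=0$, are
direct sums of tensor powers of $M$. We work with graded rings; passage to the
analytic local ring at the vertex is flat.

Huneke and Wiegand \cite[Prop.\,4.7]{HW} found nonfree modules with torsion-free
square over one-dimensional domains. The following example shows that, even for
normal $Y$, no power whose order depends only on $\dim Y$ detects flatness.

\begin{example}\label{ex:normal}
Let $a\ge2$, let $Q=\C[s,t]$, and let $R\subset Q$ be the sum of the components
of degree divisible by $2a-1$. Then $R$ is normal, $n=2$ and $e=2a$. Let
\[
G=Q^{a+1}/Qv,\qquad v=(s^a,s^{a-1}t,\dots,t^a),
\]
and let $M$ be the part of $G$ in degrees divisible by $2a-1$. The $R$-module $M$
has rank $a$ and needs $a+1$ generators. We claim that $M^{\otimes j}$ is
torsion-free, for all $j\le a$.

Comparing presentations shows that $M^{\otimes j}$ is the part of
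$G^{\otimes j}$ in degrees divisible by $2a-1$. The complex
$C=(Q(-a)\to Q^{a+1})^{\otimes j}$ has higher homology of finite length, and $G$
is locally free off the origin. So the torsion of $G^{\otimes j}$ is a
subquotient of $H^2_{(s,t)}(C_2)$. Since $C_2$ is a sum of copies of $Q(-2a)$,
the torsion lives in degrees at most $2a-2$. It remains to consider degree zero.

Identify the dual of $(\C^{a+1})^{\otimes j}$ with $H^0(\mathcal L^a)$, where
$\mathcal L=\OO(1,\dots,1)$ on $(\PP^1)^j$, with affine coordinates
$u_1,\dots,u_j$. A torsion element of degree zero vanishes in the fibre of
$G^{\otimes j}$ at every point $(1,p)$. Thus it is orthogonal to
$\prod_i(u_i-p)\cdot H^0(\mathcal L^{a-1})$, for all $p$. The products
$\prod_i(u_i-p)$ span the linear system of the finite quotient map
$\pi:(\PP^1)^j\to\PP^j$. Since $j\le a$, we have $H^i(\mathcal L^{a-1-i})=0$ for
$1\le i\le j$. Hence $\pi_*\mathcal L^{a-1}$ is $0$-regular in the sense of
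Castelnuovo--Mumford, and the subspaces above span $H^0(\mathcal L^a)$. The
element is therefore zero.
\end{example}

\begin{example}\label{ex:points}
Let $t\ge2$, and let $R$ be the homogeneous coordinate ring of a set $\Gamma$ of
$s=\binom{t+1}2$ general points of $\PP^2$. Here $e=3$. For $p\in\Gamma$, let
$I_p\subset R$ be the ideal of $\Gamma\setminus\{p\}$. If $T\subset\Gamma$ and
$|T|\le t$, then $\sum_{p\in T}I_p$ is the ideal of $\Gamma\setminus T$. Indeed,
in each degree at least $t-1$, $R$ consists of all functions on $\Gamma$, and both
ideals consist of those supported in $T$. In lower degrees both vanish, since
$\Gamma\setminus T$ contains at least $\binom t2$ general points.

It follows that $M=\bigoplus_pR/I_p$ has torsion-free tensor powers up to order
$t$. It has rank $s-1$ on every branch, but needs $s$ generators. So the second
half of Corollary~\ref{cor:main}(3) cannot be omitted, even for modules of
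constant rank, and even if $e$ is replaced by any function of $e$.
\end{example}

The last example explains why Section~\ref{sec:ext} needs vertical elements
rather than torsion. It also answers negatively the question of
\cite[Rem.\,3.2]{ABM}, whether nonzero higher analytic Tor modules must contain
torsion.

\begin{example}
Make $M=\C\{s,u,t\}$ an algebra over $R=\C\{y_1,\dots,y_4\}$ by
$y=(s,u,st,u(\exp t-1))$. The map $R\to M$ is injective, because the coefficient
of $s^iu^j$ in a relation is a polynomial relation between $t$ and $\exp t$. The
modules $\aTor_i(M,M)$ are the Koszul homology of the four differences
$y_k(s,u,t)-y_k(s',u',t')$. Eliminating $s'$ and $u'$ leaves, up to a unit, the
pair $s(t-t'),\,u(t-t')$ in $\C\{s,u,t,t'\}$. Hence
\[
\aTor_1(M,M)\cong\C\{s,u,t,t'\}/(t-t')\cong M,
\]
which is nonzero and $R$-torsion-free.
\end{example}

\end{document}
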